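# Canonical bases attached to symmetric spaces

Claude

*Autonomous unpublished manuscript*

**0.1.** Let $G$ be a simply connected semisimple group over $\mathbf C$ with Lie algebra $\mathfrak g$ and a fixed pinning. Let $U$ be the subgroup generated by the simple root subgroups $x_i(a)=\exp(a\dot x_i)$, $i\in I$, and let $\mathfrak n$ be its Lie algebra. Fix an involution $i\mapsto i^*$ of the Dynkin diagram, possibly trivial, and let $\omega$ be the corresponding pinned automorphism. We assume that $*=1$ or that $G$ is simply laced; for almost simple $G$ this is no restriction. Let $\tau$ be the antiautomorphism of $U$ taking $x_i(a)$ to $x_{i^*}(a)$.

Lusztig [L22] introduced the totally positive part of the fixed point set $U^\tau$. Its charts are related by maps involving square roots, and this led him to a tropical set $U^{+\tau}(\mathbf Z[1/2])$. For $U$ itself, tropical points index the canonical basis [L90]. In [L22, 6.6] he asks for the corresponding meaning of $U^{+\tau}(\mathbf Z[1/2])$.

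We answer this by constructing a module with a canonical basis indexed by the nonnegative integral points of that set. For $*=1$ it is a sum of simple modules over the quantum group with half-integral highest weights (0.3). For simply laced $G$ and any $*$, its classical limit consists of polynomial sections of homogeneous bundles on $U^\tau$ and similar spaces (0.4).

**0.2.** We use the standard symbols $\Phi,W,w_0,\rho,\alpha_i,Q,Q^+$. The invariant form satisfies $(\alpha_i,\alpha_i)=2d_i$, with $d_i=1$ for short roots. Put $\bar\xi=(\xi+\xi^*)/2$. The $\bar\alpha_i$ are the simple roots of a reduced root system $\bar\Phi$ with root lattice $\bar Q$. Its Weyl group $\bar W$ is the centralizer of $*$ in $W$.

Fix a dominant integral weight $\mu=\mu^*$. Enlarge $I$ by a node $0=0^*$ with $(\alpha_0,\alpha_0)=2$ and $(\alpha_0,\alpha_i)=-(\mu,\alpha_i)$. In the crystal $B(\infty)$ of the enlarged Cartan datum, let $B$ be the set of elements $b$ of degree $\alpha_0+\gamma$ with $\gamma\in Q^+$. For such $b$ put
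$$\mathrm{wt}(b)=(\mu+\rho-\gamma)/2 .$$
Let $\sigma$ be Kashiwara's involution, let $\tau:B\to B$ be its composition with $*$, and let $B^\tau$ be the fixed point set.

For $\mu=0$, the set $B$ is the crystal $B(\infty)$ of $\mathfrak g$. In §7 we identify $B^\tau$ in this case with the nonnegative integral points of the top cell of $U^{+\tau}(\mathbf Z[1/2])$, formed for the dual group.

For $\kappa\in\bar W(\mu+\rho)/2$ let $\Phi_\kappa=\{\alpha\in\bar\Phi;\langle\kappa,\alpha^\vee\rangle\in\mathbf Z\}$. Let $W_\kappa$ be its Weyl group and $\rho_\kappa$ its half sum of positive roots. Let $\Sigma$ be the set of those $\kappa$ which are positive on $\Phi_\kappa^+$. By 1.2, the sets
$$B^\tau(\kappa)=\{b\in B^\tau;\ \mathrm{wt}(b)\in\kappa+\bar Q\},\qquad\kappa\in\Sigma,$$
form a partition of $B^\tau$.

**0.3.** In §2 we define a Grothendieck group $\mathcal G$ of quiver Hecke modules equipped with a mirror symmetry. It is free over $\mathbf Z[v,v^{-1}]$, and the simple modules give a basis $\{[b];b\in B^\tau\}$, well defined up to signs. Restriction and induction, performed at both ends of a word at once, give operators $e_i,f_i$. Let $\mathcal G(\kappa)$ be the span of the $[b]$ with $b\in B^\tau(\kappa)$. Put $q=v^2$.

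(a) **Theorem.** *Assume that $*=1$ and $\kappa\in\Sigma$. After rescaling, the operators $e_i,f_i$ make $\mathbf Q(v)\otimes\mathcal G(\kappa)$ into the simple $U_q(\mathfrak g)$-module with highest weight $\kappa-\rho$.*

As $\mu$ varies, $\kappa$ runs through all regular weights which are dominant in the sense of category $\mathcal O$ and have $2\kappa$ integral. The basis is bar invariant up to sign. For simply laced $G$ it is almost orthonormal up to sign, and for integral $\kappa$ it is then the dual canonical basis (3.2–3.4). The theorem extends to principal admissible modules of denominator $2$ over simply laced affine algebras (3.5).

**0.4.** Assume that $G$ is simply laced, with $*$ arbitrary, and let $\kappa\in\Sigma$. Let $\omega_\kappa$ be $\omega$ composed with conjugation by $\exp(2\pi\sqrt{-1}\kappa)$. Thus
$$\omega_\kappa(x_i(a))=x_{i^*}(t_ia),\qquad t_i=(-1)^{2(\kappa,\alpha_i)}.$$
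Up to conjugacy, every involution of $\mathfrak g$ arises in this way for suitable $*$ and $\mu$.

Let $\mathfrak k\subset\mathfrak g$ and $U_\kappa\subset U$ be the fixed points of $\omega_\kappa$. For $\kappa=\rho/2$ we have $U/U_\kappa=U^\tau$. Let $N(\kappa)$ be the finite dimensional simple $\mathfrak k$-module with highest weight $\kappa-\rho_\kappa$ (see 1.1). Put
$$\Gamma(\kappa)=\{s:U\to N(\kappa)\text{ polynomial};\ s(gk)=k^{-1}s(g)\text{ for }k\in U_\kappa\}.$$
The main result of the paper is the following.

(a) **Theorem.** *The specialization of $\mathcal G(\kappa)$ at $v=\sqrt{-1}$ is isomorphic to $\Gamma(\kappa)$. After the sign twist of 4.1, restriction becomes the action of $\mathfrak n$, and induction becomes multiplication by functions on $U/U_\kappa$. There is a unique such graded isomorphism, up to a scalar.*

Hence $\Gamma(\kappa)$ acquires a basis $\{s_b;b\in B^\tau(\kappa)\}$. Like the dual canonical basis, it is adapted to multiplicity spaces. Let $V_\lambda$ be the simple $G$-module with highest weight $\lambda$.

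(b) **Theorem.** *Let $\nu\in\kappa+\bar\lambda+\bar Q$ satisfy $(\nu,\alpha_i)>0$ for all $i\in I$. Then $\mathrm{Hom}_{\mathfrak k}(N(\nu),V_\lambda\otimes N(\kappa))$ is naturally a subspace of $\Gamma(\kappa)$. It is spanned by the $s_b$ with $\mathrm{wt}(b)=\nu-\bar\lambda$ and $\varepsilon_i(b)\le(\lambda,\alpha_i)$ for all $i\in I$.*

**0.5.** The definition of $\mathcal G$ is modelled on the Hecke algebra module of Lusztig and Vogan [LV12] and on the use of traces in [L93, Ch. 11].

The relation 2.4(a) is, up to normalization, that of Enomoto and Kashiwara [EK06]. For diagram involutions without fixed points, canonical bases of their modules were constructed in [E09], [VV11b] from quivers with involution. Here we use ordinary quiver Hecke algebras, and fixed points are allowed.

The bases of [BW18], [BS] and the positivity theory of [B26] are attached to a split Borel subgroup. Ours, as in [L22], are attached to a stable one. Some branching algebras of symmetric pairs are studied by other methods in [F26].

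Several ideas in the proofs come from elsewhere. Fixed points of a canonical basis are counted by a trace in [S96]. The intertwiners of 4.3 are those of [KKK18]. The use of a Casimir operator in 5.2 follows Kac's proof of the character formula. The link between highest weight modules of quantum groups and bundles on conjugacy classes occurs in Mudrov's work [M22]. For $*=1$, the module $N(\rho/2)$ appears in [NPP25].

**0.6.** Theorem 0.4(a) concerns the coordinate ring itself only when $\dim N(\kappa)=1$; see §6 for such cases. In general the fibre $N(\kappa)$ is dictated by the weights of $B^\tau$. For $G$ not simply laced we prove 0.3(a), but no classical limit. We do not treat the tropical points of $G^\tau$.

## 1. Preliminaries on $B^\tau$

**1.1.** By [H08, 3.4], applied to $\bar\Phi$, we have

(a) $W_\kappa=\{w\in\bar W;\ w\kappa-\kappa\in\bar Q\}$.

Thus each $\bar Q$-coset meeting $\bar W(\mu+\rho)/2$ contains exactly one element of $\Sigma$. In the setting of 0.4 we also have:

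(b) *The reductive Lie algebra $\mathfrak k$ has root system $\Phi_\kappa$ with respect to the $\omega$-fixed part of the Cartan subalgebra.*

A pair of roots $\alpha\ne\alpha^*$ contributes the root $\bar\alpha$ to $\mathfrak k$. Its coroot is $\alpha+\alpha^*$ or $2(\alpha+\alpha^*)$, and $(\kappa,\alpha+\alpha^*)=(2\kappa,\alpha)\in\mathbf Z$.

If $\alpha=\alpha^*$ lies in $\bar\Phi$, then $\omega=1$ on $\mathfrak g_\alpha$. So $\mathfrak g_\alpha\subset\mathfrak k$ exactly when $(\kappa,\alpha)\in\mathbf Z$. Any other root $\alpha=\alpha^*$ is a sum $\beta+\beta^*$ of two roots. Then $\omega=-1$ on $\mathfrak g_\alpha$ and $(\kappa,\alpha)\in\mathbf Z$, so $\mathfrak g_\alpha\not\subset\mathfrak k$. Thus (b) holds.

**1.2.** Let $\tilde{\mathcal U}$ be the enveloping algebra of the negative part of the enlarged Kac–Moody algebra, with generators $\theta_i$. Its canonical basis is indexed by $B(\infty)$. The antiautomorphism $\tau:\theta_i\mapsto\theta_{i^*}$ permutes this basis as in 0.2. The subspace $\theta_i^n\tilde{\mathcal U}$ is spanned by the basis elements with $\varepsilon_i\ge n$. See [L93, 14.3, 14.4], [K93].

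Put $D=\prod_{\alpha\in\Phi^+}(1-e^{-\bar\alpha})$. We claim:

(a) *The sets $B^\tau(\kappa)$, $\kappa\in\Sigma$, partition $B^\tau$, and*
$$\sum_{b\in B^\tau(\kappa)}e^{\mathrm{wt}(b)}=D^{-1}\sum_{w\in W_\kappa}\mathrm{sgn}(w)e^{w\kappa}.$$

The number of fixed basis elements of a given degree is the trace of $\tau$ in that degree. On an element of height $n$ we have $\tau=(-1)^nS\omega$, where $S$ is the antipode.

Under the adjoint action of $\mathfrak g$, the element $\theta_0$ generates a copy of $V_\mu$. By symmetrization, the part of $\tilde{\mathcal U}$ of degree one in $\theta_0$ is therefore $\mathrm{Sym}(\mathfrak n^-)\otimes V_\mu$. On it, $S\omega$ acts through $-\omega$ on both $\mathfrak n^-$ and $V_\mu$.

Let $t$ lie in the connected $\omega$-fixed torus. Jantzen's twining formula [J73] says
$$\mathrm{tr}(t\omega,V_\mu)\det(1-t\omega,\mathfrak n^-)=\sum_{w\in\bar W}\mathrm{sgn}(w)\,t^{w(\mu+\rho)-\rho},$$
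where $\mathrm{sgn}$ is the sign character of $\bar W$. On $\mathfrak n^-$ we have $\det(1+t\omega)^{-1}=\det(1-t\omega)/\det(1-t^2)$. Multiplying by $t^\rho$ and halving all exponents, we obtain
$$\sum_{b\in B^\tau}(-1)^{\mathrm{ht}(\gamma)}e^{\mathrm{wt}(b)}=D^{-1}\sum_{w\in\bar W}\mathrm{sgn}(w)e^{w(\mu+\rho)/2},$$
with $\gamma$ as in 0.2. The sign on the left is constant on each $\bar Q$-coset. Separating the cosets by 1.1(a) gives (a) up to a sign, and the coefficient of $e^\kappa$ shows that this sign is $+$.

**1.3.** Let $G$ be simply laced, and let $B^\tau_\xi$ be the set of elements of $B^\tau$ of weight $\xi$.

(a) *Let $n\ge0$, and assume that $i\ne i^*$ or $n+(\xi,\alpha_i)\ge0$. Then the number of $b\in B^\tau_\xi$ with $\varepsilon_i(b)>n$ is $|B^\tau_{\xi+(n+1)\bar\alpha_i}|$.*

Let $\beta$ be the degree corresponding to $\xi$, and let $Z$ be the degree $\beta$ part of $\theta_i^{n+1}\tilde{\mathcal U}\cap\tilde{\mathcal U}\theta_{i^*}^{n+1}$. The number in question is $\mathrm{tr}(\tau,Z)$.

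Put $\tilde e'=\sigma\tilde e_{i^*}\sigma$. For $b$ of degree $\beta$ put $c=\varepsilon_{i^*}(\sigma b)$ and $b'=\tilde e'^{\,c}b$. By Kashiwara's embedding theorem [K93, 2.2.1],
$$\varepsilon_i(b)=\varepsilon_i(b')\ \text{ if }i\ne i^*,\qquad \varepsilon_i(b)=\max\big(\varepsilon_i(b'),(\beta,\alpha_i)-c\big)\ \text{ if }i=i^* .$$
In the second case $(\beta,\alpha_i)=1-2(\xi,\alpha_i)\le2n+1$. So for a basis element $b$ of $Z$ we have $\varepsilon_i(b')>n$ in both cases. The same formulas then give $\varepsilon_i(\tilde e'^{\,n+1}b)>n$.

Hence $b\mapsto\tilde e_i^{n+1}\tilde e'^{\,n+1}b$ injects the basis of $Z$ into the basis of degree $\beta'=\beta-(n+1)(\alpha_i+\alpha_{i^*})$. Since $\tilde{\mathcal U}$ is a domain, $u\mapsto\theta_i^{n+1}u\theta_{i^*}^{n+1}$ is then an isomorphism $\tilde{\mathcal U}_{\beta'}\to Z$. It commutes with $\tau$, and (a) follows.

## 2. The module $\mathcal G$

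**2.1.** Let $\beta$ be a sum of $n$ simple roots of the enlarged datum. Let $R(\beta)$ be the quiver Hecke algebra over $\mathbf C$ [KL], [R12]. Its generators are the idempotents $1_{\mathbf i}$ (for words $\mathbf i$ of degree $\beta$), the dots $y_1,\dots,y_n$ and the crossings $\psi_1,\dots,\psi_{n-1}$. We have
$$\deg y_k1_{\mathbf i}=(\alpha_{i_k},\alpha_{i_k}),\quad \deg\psi_k1_{\mathbf i}=-(\alpha_{i_k},\alpha_{i_{k+1}}),\quad \psi_k^21_{\mathbf i}=\mathcal Q_{i_ki_{k+1}}(y_k,y_{k+1})1_{\mathbf i}.$$

If $G$ is not simply laced, we take the polynomials $\mathcal Q_{ij}$ of [KL]. If $G$ is simply laced, we orient the enlarged graph so that $*$ preserves the orientation of every edge not joining some $i$ to $i^*$. For $i\ne j$ we then take $\mathcal Q_{ij}(s,t)=(t-s)^{h_{ij}}(s-t)^{h_{ji}}$, where $h_{ij}$ is the number of arrows $i\to j$. Induction is denoted by $\circ$.

Let $\mathbf f$ be Lusztig's algebra for $\mathfrak g$ over $\mathbf Q(q)$, with generators $\theta_i$. Let $\mathbf f_{\mathbf Z}$ be its $\mathbf Z[q,q^{-1}]$-form generated by divided powers. Write $|x|$ for the degree of $x\in\mathbf f$. Define ${}_ir,r_i$ by ${}_ir(\theta_j)=r_i(\theta_j)=\delta_{ij}$ and
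$${}_ir(xx')={}_ir(x)x'+q^{-(\alpha_i,|x|)}x\,{}_ir(x'),\qquad r_i(xx')=x\,r_i(x')+q^{-(\alpha_i,|x'|)}r_i(x)x'.$$
These maps are adjoint to left and right multiplication by $\theta_i$ for a nondegenerate symmetric form with $\langle1,1\rangle=1$. The form is invariant under reversal of products. Let $\mathbf f^\vee$ be the lattice dual to $\mathbf f_{\mathbf Z}$.

We use the following known results.

(a) The Grothendieck rings of finitely generated projective, and of finite dimensional, graded modules over the $R(\alpha)$, $\alpha\in Q^+$, are $\mathbf f_{\mathbf Z}$ and $\mathbf f^\vee$. Here $q$ is the grading shift. The element $\theta_i$ corresponds to $R(\alpha_i)$ in the first ring and to the one dimensional module $L(i)$ in the second. Moreover $\langle\theta_{j_1}\cdots\theta_{j_n},[X]\rangle=\dim_q1_{\mathbf j}X$. See [KL], [R12].

(b) The self-dual simple graded modules $L_b$ over the $R(\alpha_0+\gamma)$ are indexed by $B$ and are determined by their characters. The number $\varepsilon_i(b)$ is the maximal number of initial letters $i$ in a word of $L_b$. Reversal of words corresponds to $\sigma$. See [LaV11], and [VV11a], [R12] for the simply laced choice of $\mathcal Q_{ij}$.

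(c) If $G$ is simply laced, each composition factor of the radical of the projective cover $P_b$ is some $L_{b'}$ shifted by a positive degree [VV11a], [R12].

**2.2.** Put $\eta_{ij}=-1$ if $j=i^*$ and there is an arrow $i\to j$, and $\eta_{ij}=1$ otherwise. Then $\eta_{ij}=\eta_{j^*i^*}$ and $\mathcal Q_{i^*j^*}=\eta_{ij}\eta_{ji}\mathcal Q_{ij}$. Put $\tau\mathbf i=(i_n^*,\dots,i_1^*)$. By the defining relations, the formulas
$$1_{\mathbf i}\mapsto1_{\tau\mathbf i},\qquad y_k\mapsto y_{n+1-k},\qquad\psi_k1_{\mathbf i}\mapsto-\eta_{i_ki_{k+1}}\psi_{n-k}1_{\tau\mathbf i}$$
define graded algebra isomorphisms $\tau:R(\beta)\to R(\beta^*)$ with $\tau^2=1$. We write $\tau X$ for the twist of a module $X$; it has the same underlying space.

Let $\beta=\beta^*=\alpha_0+\gamma$. A *$\tau$-module* is a finite dimensional graded $R(\beta)$-module $M$ with a linear involution $\phi$ of degree $0$ such that $\phi(rm)=\tau(r)\phi(m)$. It is *traceless* if it is the direct sum of two submodules interchanged by $\phi$.

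Let $\mathcal G_\xi$, where $\xi=(\mu+\rho-\gamma)/2$, be the Grothendieck group of $\tau$-modules modulo the classes of traceless ones. Put $\mathcal G=\bigoplus_\xi\mathcal G_\xi$, and let $v$ act by the grading shift.

Up to shift, the simple $\tau$-modules are $L_b\oplus L_{\tau b}$ for $b\ne\tau b$, and $(L_b,\pm\phi_b)$ for $b=\tau b$. The exact functor $X\mapsto X\oplus\tau X$ sends $L_b$, for $b=\tau b$, to $(L_b,\phi_b)\oplus(L_b,-\phi_b)$. Hence the classes $[b]=[L_b,\phi_b]$, $b\in B^\tau$, form a basis of $\mathcal G$. Changing the sign of $\phi$ changes the sign of a class.

**2.3.** Let $X$ be a finite dimensional graded $R(\alpha)$-module, $\alpha\in Q^+$. We make $X\circ M\circ\tau X$ into a $\tau$-module by
$$r\otimes u\otimes m\otimes u'\mapsto\tau(r)\otimes u'\otimes\phi(m)\otimes u .$$
This defines an operator $m_X$ on $\mathcal G$ which lowers weights by $\bar\alpha$. We have $m_{X\circ Y}=m_Xm_Y$, and shifting $X$ by one multiplies $m_X$ by $v^2=q$.

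The operator $m_X$ is additive in $X$. Indeed, let $X'\subset X$ have quotient $X''$. Then $X\otimes\tau X$ has a filtration with factors
$$X'\otimes\tau X',\qquad (X'\otimes\tau X'')\oplus(X''\otimes\tau X'),\qquad X''\otimes\tau X'',$$
and the middle factor gives a traceless module. So $\mathbf f^\vee$ acts on $\mathcal G$ by operators $m_x$. We put $f_i=m_{L(i)}$.

Next let $P$ be a finitely generated graded projective right $R(\alpha)$-module. Consider
$$M\mapsto(P\otimes\tau P)\otimes_{R(\alpha)\otimes R(\alpha^*)}1_{\alpha,\beta-\alpha-\alpha^*,\alpha^*}M,$$
with the involution that interchanges the two copies of $P$ and applies $\phi$. The resulting operator on $\mathcal G$ is additive in $P$, since cross terms are traceless. Induction of projectives corresponds to composition in reverse order.

For $P=R(\alpha_i)$ we call this operator $e_i$. It keeps the words which begin with $i$ and end with $i^*$, and removes these two letters. From 2.1(a) we deduce:

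(a) *The $e_i$ satisfy the quantum Serre relations with parameter $q$, and so do the $f_i$. The divided powers of the $e_i$ preserve $\mathcal G$.*

For $y\in\mathbf f$ we write $y(e)$ for its image under $\theta_i\mapsto e_i$.

**2.4.** Let $T_i$ act on $\mathcal G_\xi$, with $\beta$ as in 2.2, by the scalar
$$\eta_{i^*i}\,v^{-2(\alpha_i,\beta)-(\alpha_i,\alpha_{i^*})}=\eta_{i^*i}\,q^{|\xi|^2-|\xi-\bar\alpha_i|^2},$$
where $|\xi|^2=(\xi,\xi)$. We claim:

(a) $e_if_j=q^{-(\alpha_i,\alpha_j)}f_je_i+\delta_{ij}-\delta_{i^*j}T_i$.

Let $n=\mathrm{ht}(\beta)+2$. The Mackey filtration [KL] of $e_i(L(j)\circ M\circ L(j^*))$ has one piece for each double coset in $S_n$ of the group permuting $2,\dots,n-1$. Such a coset records which of $1,n$ are mapped into $\{1,n\}$, and where.

Filter by the length of the minimal representative $d$. This filtration is stable under the involution. On the associated graded module, the involution permutes the pieces by conjugating $d$ with $k\mapsto n+1-k$. The four cosets in which exactly one of $1,n$ is mapped into $\{1,n\}$ are interchanged in pairs, so they contribute $0$. Three cosets remain.

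For $d=1$ the piece is zero unless $i=j$, and then it is $(M,\phi)$.

For $d=s_1s_{n-1}$, $n\ge4$, the piece is $L(j)\circ e_iM\circ L(j^*)$ shifted by $-2(\alpha_i,\alpha_j)$. It is generated by the vectors $\psi_1\psi_{n-1}\otimes m$. Its involution is the standard one, because $(-\eta_{ji})(-\eta_{i^*j^*})=1$. For $n=3$ this piece is absent and $e_iM=0$.

For the transposition $d=(1\ n)$ the piece is zero unless $i=j^*$. It is then $\psi_d\otimes M$, a copy of $M$ shifted by $-2(\alpha_i,\beta)-(\alpha_i,\alpha_{i^*})$. In the associated graded module $\psi_d$ is independent of the reduced expression. So the involution is $\phi$ multiplied by
$$(-1)^{2n-3}\,\eta_{jj^*}\prod_k\eta_{jk}\eta_{kj^*},$$
where $k$ runs through the letters of $\beta$. Since $\eta_{kj^*}=\eta_{jk^*}$ and $\beta=\beta^*$, this sign is $-\eta_{i^*i}$. Adding the three contributions gives (a).

**2.5.** We have $T_if_j=q^{-(\alpha_i+\alpha_{i^*},\alpha_j)}f_jT_i$. Applying 2.4(a) repeatedly to a monomial in the $f_j$, we obtain for homogeneous $x\in\mathbf f$:

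(a) $e_im_x=m_{{}_ir(x)}+q^{-(\alpha_i,|x|)}m_xe_i-q^{-(\alpha_i,|x|-\alpha_{i^*})}m_{r_{i^*}(x)}T_i$.

## 3. Half-integral highest weights

**3.1.** In this section $*=1$. We prove 0.3(a). Put $q_i=q^{d_i}$, and let $K_i$ act on $\mathcal G_\xi$ by $q^{(\alpha_i,\xi-\rho)}$. Then $T_i=K_i^2$. By 2.3(a) and 2.4(a), the operators
$$E_i=q_iK_i^{-1}e_i,\qquad F_i=(1-q_i^2)^{-1}f_i,\qquad K_i$$
satisfy the relations of $U_q(\mathfrak g)$.

By 1.2(a), $\kappa-\rho$ is the highest weight of $\mathbf Q(v)\otimes\mathcal G(\kappa)$. So the simple module $L_q(\kappa-\rho)$ is a subquotient of it.

The Shapovalov form on monomials in the $F_i$ is regular at $v=1$ and specializes there to the classical form. Hence each weight space of $L_q(\kappa-\rho)$ is at least as large as that of the simple $\mathfrak g$-module $L(\kappa-\rho)$. For regular dominant $\kappa$, the formula of Jantzen and Kac–Wakimoto [KW88, Theorem 1] says
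$$\mathrm{ch}\,L(\kappa-\rho)=e^{-\rho}D^{-1}\sum_{w\in W_\kappa}\mathrm{sgn}(w)e^{w\kappa}.$$
By 1.2(a) this is the character of the whole module. Therefore the subquotient is the whole module, which is 0.3(a).

**3.2.** The anti-involution of $R(\beta)$ fixing the generators commutes with $\tau$. So graded duality acts on $\tau$-modules. It commutes with restriction and fixes each $L_b$. This gives:

(a) *There is an involution of $\mathcal G$, antilinear for $v\mapsto v^{-1}$, which commutes with all $e_i$ and takes each $[b]$ to $\pm[b]$.*

On $\mathcal G(\kappa)$ such an involution is determined by its value on the highest weight vector, by 0.3(a).

**3.3.** Here and in 3.4, $G$ is simply laced.

(a) *There is a symmetric form on $\mathbf Q((v))\otimes\mathcal G$, with orthogonal weight spaces, for which $F_i$ is adjoint to $e_i$ and $([b],[b'])\in\pm\delta_{bb'}+v\mathbf Z[[v]]$.*

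The involution $\phi_b$ lifts to $P_b$. By 2.1(c), the class $[P_b]$ lies in $[b]+v\sum_{b'}\mathbf Z[[v]][b']$. So these classes form a basis over $\mathbf Q((v))$.

For a projective module $P$ with involution, let $([P],[M])$ be the graded trace of $\phi\otimes\phi$ on $P\otimes_{R(\beta)}M$. Here $P$ is a right module through the anti-involution of 3.2. This form is symmetric on projectives and vanishes on traceless modules. Also $([P_b],[b'])=\pm\delta_{bb'}$, which gives the last assertion of (a). Finally $R(\alpha_i)\circ P\circ R(\alpha_i)$ has class $F_i[P]$, so adjointness is Frobenius reciprocity.

**3.4.** We now compare with the integrable case.

(a) *If $\kappa$ is integral, then up to signs $\{[b]\}$ is dual to the canonical basis of the finite dimensional module $L_q(\kappa-\rho)$.*

Here $\kappa=(\mu+\rho)/2$, and we take $[R(\alpha_0)]$ as highest weight vector. Its norm is $(1-v^2)^{-1}$. The form 3.3(a) is thus $(1-v^2)^{-1}$ times the usual form, for which the canonical basis is orthonormal modulo $q$ [L93, 19.3]. So it is positive definite over the ordered field $\mathbf Q((v))$, and $([P_b],[P_{b'}])\in\delta_{bb'}+v\mathbf Z[[v]]$.

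Write a canonical basis element as $y(F)[R(\alpha_0)]=\sum_bc_b[P_b]$, with $y\in\mathbf f_{\mathbf Z}$ bar invariant. Pair this with $[b]$ and use adjointness. By 2.3(a) and 3.2(a) we get $c_b\in\mathbf Z[v,v^{-1}]$ and $\bar c_b=\pm c_b$.

Since the element has norm in $1+v\mathbf Z[[v]]$, we have $c_b\in\mathbf Z[v]$ and $\sum_bc_b(0)^2=1$. So the $c_b$ are constants and the element is some $\pm[P_b]$. Hence (a) holds.

**3.5.** For $*=1$, §2 applies to any symmetrizable Kac–Moody algebra. So does 1.2, using the Weyl–Kac formula and root multiplicities in $D$, provided that 1.1(a) holds.

Let $\mathfrak g$ be the untwisted affine algebra of a simply laced simple Lie algebra with root lattice $Q_0$ and Coxeter number $h$. Suppose that $\mu+\rho$ has odd level $p$. A root $\alpha+n\delta$ is integral for $\kappa$ when $(2\kappa,\alpha)+np$ is even. So $W_\kappa$ maps onto the finite Weyl group and contains the translations by $2Q_0$. Translation by $\beta\in Q_0$ moves $\kappa$ by $p\beta/2$ modulo $\mathbf Q\delta$, and $p\beta/2\in Q_0$ only for $\beta\in2Q_0$. Thus 1.1(a) holds.

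The character formula [KW88, Theorem 1] applies to $\kappa$, and the proof in 3.1 gives:

(a) *Theorem 0.3(a) holds for these $\kappa$, for which $\kappa-\rho$ is a principal admissible weight of level $-h+p/2$.*

## 4. Specialization at $v=\sqrt{-1}$

**4.1.** In §§4 and 5, $G$ is simply laced and $\kappa\in\Sigma$. Let $\mathcal H$ be the complex vector space obtained from $\mathcal G(\kappa)$ by setting $v=\sqrt{-1}$, so that $q=-1$. We first remove the signs caused by $q=-1$.

Choose a bicharacter $\chi:Q\times Q\to\{\pm1\}$ such that
$$\chi(\alpha,\alpha'^*)=\chi(\alpha,\alpha'),\qquad\chi(\alpha,\alpha')\chi(\alpha',\alpha)=(-1)^{(\alpha,\alpha')}.$$
To construct it, write $\chi_{ij}=\chi(\alpha_i,\alpha_j)$ and $a_{ij}=(\alpha_i,\alpha_j)$. For each unordered pair of distinct $*$-orbits choose representatives $i,j$ and set
$$\chi_{ij}=1,\quad\chi_{i^*j}=(-1)^{a_{ij}+a_{i^*j}},\quad\chi_{ji}=(-1)^{a_{ij}},\quad\chi_{j^*i}=(-1)^{a_{ij^*}}.$$
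For a single orbit with representative $i$, set $\chi_{ii}=1$ and $\chi_{i^*i}=(-1)^{a_{ii^*}}$. The first condition determines the remaining values.

Let $\chi_i$ act on $\mathcal H_{\kappa-\bar\alpha}$ by $c_i\chi(\alpha_i,\alpha)$, where $c_i^4=1$. The two conditions on $\chi$ imply that $T_i\chi_{i^*}\chi_i^{-1}$ is the same scalar on all weight spaces. This scalar is $t_i$ if $i=i^*$. Since $T_iT_{i^*}=1$ on $\mathcal H$, we can choose the $c_i$ so that

(a) $T_i\chi_{i^*}\chi_i^{-1}=t_i$ for all $i$.

For a word $\mathbf j$ of degree $\alpha$ put $\chi_\alpha=\prod_a\chi_{j_a}$ and $\chi(\mathbf j)=\prod_{a<b}\chi_{j_aj_b}$. Put $\mathsf e_i=\chi_i^{-1}e_i$.

**4.2.** Specialize $\mathbf f_{\mathbf Z}$ at $q=-1$ and twist its product by $\chi$. The quantum Serre relations become the classical ones, and the quantum integers stay nonzero. By comparing dimensions, the twisted algebra is $U(\mathfrak n)$. For the same reason the $\mathsf e_i$ satisfy the classical Serre relations.

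Dually, the specialization of $\mathbf f^\vee$ is identified with $\mathbf C[U]$ by $x\mapsto p_x$, where
$$\langle\dot x_{j_1}\cdots\dot x_{j_n},p_x\rangle=\chi(\mathbf j)\,\langle\theta_{j_1}\cdots\theta_{j_n},x\rangle|_{q=-1}.$$
The shuffle formula for products gives $p_xp_{x'}=\chi(|x|,|x'|)p_{xx'}$. Hence letting $p_x$ act as $m_x\chi_{|x|}$ makes $\mathcal H$ into a $\mathbf C[U]$-module.

Let $\partial_i^{L}p$ and $\partial_i^{R}p$ be the derivatives at $a=0$ of $p(x_i(a)g)$ and $p(gx_i(a))$. For $|x|=\alpha$ we have
$$\partial^L_ip_x=\chi(\alpha_i,\alpha-\alpha_i)\,p_{{}_ir(x)},\qquad\partial_i^Rp_x=\chi(\alpha-\alpha_i,\alpha_i)\,p_{r_i(x)}.$$
Multiply 2.5(a) by $\chi_i^{-1}$ on the left and by $\chi_\alpha$ on the right. Using 4.1(a) we obtain

(a) $[\mathsf e_i,p]=\partial_i^Lp-t_i\,\partial^R_{i^*}p$ for $p\in\mathbf C[U]$.

Let $\dot x_i$ act on $\mathcal H$ as $-\mathsf e_i$. The weights are bounded above, so this integrates to an action of $U$. Put $\tau_\kappa(g)=\omega_\kappa(g)^{-1}$. By (a), $\mathcal H$ is a $U$-equivariant $\mathbf C[U]$-module for the action $u:g\mapsto ug\tau_\kappa(u)$.

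**4.3.** The next result will show that $\mathcal H$ lives on the symmetric space. Let $X$ be a finite dimensional graded $R(\alpha)$-module, let $\mathbf j$ be a word of degree $\alpha$, and put $\zeta(\alpha)=\prod_{a<b}(-1)^{(\alpha_{j_a},\alpha_{j_b}^*)}$.

(a) *On $\mathcal H$ we have $m_{\tau X}=\zeta(\alpha)\,m_X\prod_a(-T_{j_a})$.*

Put $\tau'=\sqrt{-1}^{\,\deg}\tau$. This automorphism satisfies $\tau'^4=1$ and $\tau'(y_k)=-y_{n+1-k}$. A $\tau$-module $(M,\phi)$ gives an ungraded module over the crossed product of $R(\beta)$ with $\mathbf Z/4$, the generator acting as $\phi'=\sqrt{-1}^{\,\deg}\phi$. The specialized class of $M$ can be read from the composition factors of this module: $(L_b,c\phi_b')$ contributes $c[b]$, and other factors contribute $0$.

The $\mathcal Q_{ij}$ depend only on the difference of their arguments. So $X$ has a deformation $X_z=\mathbf C[z]\otimes X$, on which $y_k$ acts as $y_k+z$. Form, over $\mathbf C[z]$,
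$$Y=X_z\circ M\circ(\tau X)_{-z},\qquad Y'=(\tau X)_{-z}\circ M\circ X_z .$$
Because $\tau'$ changes the sign of the dots, the operators $\phi'$ on the fibres at $z=0$ extend $\mathbf C[z]$-linearly to $\tau'$-semilinear operators on $Y$ and $Y'$. This is the step that requires $v=\sqrt{-1}$.

Recall the intertwiners of [KKK18, §1.3]. One has $\Psi_k1_{\mathbf i}=(\psi_ky_k-y_k\psi_k)1_{\mathbf i}$ if $i_k=i_{k+1}$, and $\Psi_k1_{\mathbf i}=\psi_k1_{\mathbf i}$ otherwise. They satisfy the braid relations, and $\Psi_k^21_{\mathbf i}=(\mathcal Q_{i_ki_{k+1}}(y_k,y_{k+1})+\delta_{i_ki_{k+1}})1_{\mathbf i}$. Moreover $\Psi_wy_k=y_{w(k)}\Psi_w$, and $\Psi_w\psi_k=\psi_{w(k)}\Psi_w$ when $w(k+1)=w(k)+1$.

Let $w$ interchange the two outer blocks, preserving the order within each block. Then
$$u\otimes m\otimes u'\mapsto\Psi_w(u'\otimes m\otimes u)$$
defines a module map $\mathsf R:Y\to Y'$. Its composition with the analogous map $Y'\to Y$ multiplies the generators $u\otimes m\otimes u'$ by a product of differences of dots from distinct blocks. Each such difference is a nonzero multiple of $z$ plus a nilpotent operator. So $\mathsf R$ is invertible over $\mathbf C(z)$.

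If $(i_k,i_{k+1})=(i,j)$, then with $v=\sqrt{-1}$ we have
$$\tau'(\Psi_k1_{\mathbf i})=-\eta_{ij}v^{-(\alpha_i,\alpha_j)}\Psi_{n-k}1_{\tau\mathbf i}.$$
For $i=j$ this holds because $y_k+y_{k+1}$ commutes with $\psi_k$ and $-v^{-2}=1$. Since $w$ commutes with $k\mapsto n+1-k$, we get $\phi'\mathsf R=c\,\mathsf R\phi'$, where $c$ is the product of these scalars over all crossings of $w$.

The crossings with the middle block give $v^{-2(\alpha,\beta)}$, as in 2.4. The others give $\prod_{a,b}\big(-\eta_{j_a^*j_b}v^{-(\alpha^*_{j_a},\alpha_{j_b})}\big)$. Combining the factors $(a,b)$ and $(b,a)$, we find $c=\zeta(\alpha)\prod_a(-T_{j_a})$.

Thus $(Y,c\phi')$ and $(Y',\phi')$ are $\mathbf C[z]$-lattices in isomorphic modules. By the Brauer–Nesbitt principle, their fibres at $z=0$ have the same composition factors. This is (a).

**4.4.** We deduce:

(a) *For every $p\in\mathbf C[U]$, the functions $p$ and $p\circ\tau_\kappa$ act in the same way on $\mathcal H$.*

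The conditions on $\chi$ give $\chi(\tau\mathbf j)=\zeta(\alpha)\chi(\mathbf j)$. Since $\tau_\kappa(x_i(a))=x_{i^*}(-t_ia)$, it follows that
$$p_{[X]}\circ\tau_\kappa=\zeta(\alpha)\prod_a(-t_{j_a})\;p_{[\tau X]}.$$
By 4.3(a), this acts as $m_X\prod_at_{j_a}T_{j_a}\chi_{j_a^*}$. By 4.1(a) the latter equals $m_X\chi_\alpha$, and (a) follows.

The functions $p-p\circ\tau_\kappa$ generate the ideal of the fixed point scheme of $\tau_\kappa$, which is smooth. A fixed point $g$ equals $u\tau_\kappa(u)$, where $u$ is the unique square root of $g$ in $U$. So this scheme is the orbit $U/U_\kappa$ of $1$. Let $\mathfrak m\subset\mathbf C[U]$ be the maximal ideal of $1$. The usual description of equivariant sheaves on a homogeneous space now gives:

(b) *$\mathcal H$ is the space of sections of the homogeneous bundle on $U/U_\kappa$ with fibre $N=\mathcal H/\mathfrak m\mathcal H$. Graded equivariant subquotients of $\mathcal H$ correspond to graded subquotients of the $U_\kappa$-module $N$.*

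Put $D_\kappa=\prod_{\alpha\in\Phi_\kappa^+}(1-e^{-\alpha})$. By 1.1(b), the ring $\mathbf C[U/U_\kappa]$ has character $D_\kappa/D$. So 1.2(a) and Weyl's formula give

(c) $\mathrm{ch}\,N=e^{\rho_\kappa}\,\mathrm{ch}\,N(\kappa)$.

It remains to identify $N$ as a $U_\kappa$-module.

## 5. The Casimir operator

**5.1.** In this section a *module* is a $\mathbf C(v)$-vector space graded by $\kappa-\sum_i\mathbf N\bar\alpha_i$, with finite dimensional weight spaces. It carries operators $e_i,f_i$ of weights $\pm\bar\alpha_i$ satisfying 2.4(a) and the Serre relations. Formula 2.5(a) holds in any module. The relations, including those for moving $T_i$ past $e_j,f_j$, are preserved by the antiautomorphism $e_i\leftrightarrow f_i$, $T_i\leftrightarrow T_{i^*}$.

For each weight $\xi$ there is a Verma module $M(\xi)$ with character $e^\xi/D$. Its space is $\mathbf C(v)\otimes\mathbf f$. The $f_i$ act by left multiplication, and the $e_i$ act by 2.5(a) with $e_i1=0$. The Serre elements are killed by all ${}_jr,r_j$. So, by the mirror image of 2.5(a), the Serre elements in the $e_i$ commute with each $f_j$ up to a scalar, and hence act as zero. Every simple module is the simple quotient $L(\xi)$ of some $M(\xi)$.

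Let $y$ run through a homogeneous basis of $\mathbf f_{\mathbf Z}$, and let $y^\vee$ be the dual basis of $\mathbf f^\vee$. On any module define
$$\Omega=\sum_yc_{|y|}\,m_{y^\vee}\,y(e),\qquad c_\alpha=(-q)^{\mathrm{ht}(\alpha)}q^{-(\alpha,\alpha)/2}.$$
This is a variant of the operator in [L93, 6.1]. We claim:

(a) $e_i\Omega=T_i\Omega e_{i^*}$ and $\Omega f_i=f_{i^*}\Omega T_{i^*}$.

By duality of the two bases,
$$\sum{}_ir(y^\vee)\otimes y=\sum y^\vee\otimes\theta_iy,\qquad\sum r_i(y^\vee)\otimes y=\sum y^\vee\otimes y\theta_i .$$
Also $c_{\alpha+\alpha_i}=-q^{-(\alpha_i,\alpha)}c_\alpha$. Expand $e_i\Omega$ by 2.5(a). The first two sums cancel. The third is
$$\sum_yc_{|y|}\,q^{-(\alpha_i+\alpha_{i^*},|y|)}m_{y^\vee}T_i\,y(e)\,e_{i^*}=T_i\Omega e_{i^*}.$$
The antiautomorphism above fixes $\Omega$, so it gives the second formula in (a).

Comparing (a) with the definition of $T_i$, we obtain:

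(b) *The operator equal to $q^{4(|\xi|^2-|\kappa|^2)}\Omega^4$ in weight $\xi$ commutes with all $e_i,f_i$.*

**5.2.** We can now prove simplicity for arbitrary $*$.

(a) *The module $\mathbf C(v)\otimes\mathcal G(\kappa)$ is simple.*

Since $\Omega$ fixes highest weight vectors, 5.1(b) shows that every composition factor $L(\xi')$ of $M(\xi)$ has $|\xi'|=|\xi|$. Inverting the finite unitriangular matrix of multiplicities, we see that $D\,\mathrm{ch}\,L(\kappa)$ is supported on the sphere $|\xi|=|\kappa|$.

Let $\mathcal R$ be the local ring of $\mathbf C[v]$ at $v=\sqrt{-1}$. The module $L(\kappa)$ is a quotient $L'/L''$ of submodules of $\mathbf C(v)\otimes\mathcal G(\kappa)$. Intersect $L'$ and $L''$ with $\mathcal R\otimes\mathcal G(\kappa)$ and specialize. This gives an equivariant subquotient of $\mathcal H$ with the character of $L(\kappa)$. By 4.4(b),
$$D\,\mathrm{ch}\,L(\kappa)=D_\kappa\,\mathrm{ch}\,N'$$
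for a subquotient $N'$ of $N$.

By 4.4(c), each exponent on the right has the form $w(\nu+\rho_\kappa)$, with $w\in W_\kappa$ and $\nu$ a weight of $N(\kappa)$. We use the standard fact:

(b) for a weight $\nu$ of $N(\kappa)$, the equality $|\nu+\rho_\kappa|=|\kappa|$ forces $\nu+\rho_\kappa=\kappa$.

It follows that $D\,\mathrm{ch}\,L(\kappa)=\sum_{w\in W_\kappa}a_we^{w\kappa}$ with $a_1=1$. This sum is divisible by $1-e^{-\alpha}$ for each $\alpha\in\Phi_\kappa^+$. So its coefficients add up to zero along each line parallel to $\alpha$. Such a line meets the sphere in at most two points, whence $a_{s_\alpha w}=-a_w$. Thus $a_w=\mathrm{sgn}(w)$, and (a) follows from 1.2(a).

**5.3.** We next use $\Omega$ to first order at $v=\sqrt{-1}$.

(a) *The space of $U$-invariants in $\mathcal H$ is the line $\mathcal H_\kappa$.*

Let $\bar u\in\mathcal H_\xi$ be a nonzero invariant. An invariant section does not vanish at the base point, so $\bar u\notin\mathfrak m\mathcal H$. By 4.4(c), $\xi-\rho_\kappa$ is a weight of $N(\kappa)$.

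Put $\hbar=v-\sqrt{-1}$ and $\mathcal L=\mathcal R\otimes\mathcal G(\kappa)$. Let $\mathcal M$ be the sum of the $m_x\mathcal L$ over all $x\in\mathbf f^\vee$ of nonzero degree. It specializes to $\mathfrak m\mathcal H$. Lift $\bar u$ to $u\in\mathcal L_\xi$.

The quantum integers are units in $\mathcal R$. So $y(e)u\in\hbar\mathcal L$ for all $y\in\mathbf f_{\mathbf Z}$ of nonzero degree, and therefore $\Omega u-u\in\hbar\mathcal M$. Since $(\Omega-1)\mathcal L\subset\mathcal M$, we have $\Omega\mathcal M\subset\mathcal M$. Hence $\Omega^4u-u\in\hbar\mathcal M$.

By 5.1(b) and 5.2(a), $\Omega^4u=q^{4c}u$, where $c=|\kappa|^2-|\xi|^2\in\frac12\mathbf Z$. If $c\ne0$, then $q^{4c}-1$ is $\hbar$ times a unit. This gives $u\in\mathcal M$, a contradiction. So $c=0$, and $\xi=\kappa$ by 5.2(b). Thus (a) holds.

We now finish the proof of 0.4(a). By (a), the $U_\kappa$-invariants of $N$ form a line. So the dual module $N^\vee$ is generated by its lowest weight vector. Let $\alpha$ be a simple root of $\Phi_\kappa$. By 4.4(c), the $\langle\kappa,\alpha^\vee\rangle$-th power of its root vector kills this generator, for weight reasons. These are defining relations for $N(\kappa)^\vee$ as a module over the Lie algebra of $U_\kappa$. Hence $N^\vee$ is a quotient of $N(\kappa)^\vee$, and the dimensions agree.

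Thus $N\cong N(\kappa)$ and $\mathcal H\cong\Gamma(\kappa)$, with $\mathcal H_\xi$ going to the weight space $\xi-\rho_\kappa$. For uniqueness, note that by (a) a graded $\mathfrak n$-linear endomorphism which vanishes on $\mathcal H_\kappa$ is zero, by descending induction on the weight.

**5.4.** The basis $\{s_b\}$ is compatible with the kernels of powers of the $\dot x_i$ in the following range.

(a) *Assume that $i\ne i^*$ or $n+(\xi,\alpha_i)\ge0$. Then the kernel of $\mathsf e_i^{n+1}$ on $\mathcal H_\xi$ is spanned by the $[b]$ with $\varepsilon_i(b)\le n$.*

These vectors lie in the kernel by 2.1(b). By 1.3(a) it suffices to show that $\mathsf e_i^{n+1}:\mathcal H_\xi\to\mathcal H_{\xi+(n+1)\bar\alpha_i}$ is surjective.

If $i\ne i^*$ or $t_i=-1$, then $[\mathsf e_i,p_{\theta_i}]$ is a nonzero scalar by 4.2(a). So the locally nilpotent operator $\mathsf e_i$ is surjective.

Otherwise the subgroup $SL_2$ attached to $i$ is fixed by $\omega_\kappa$. Let $U_i$ be the unipotent radical of the corresponding parabolic subgroup. Then $U/U_\kappa=U_i/(U_i\cap U_\kappa)$, so this $SL_2$ acts rationally on $\Gamma(\kappa)$. Its weight on $\mathcal H_\xi$ is $(\xi,\alpha_i)-1\ge-(n+1)$. Surjectivity follows from the representation theory of $SL_2$, and (a) holds.

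We deduce 0.4(b). By Frobenius reciprocity,
$$(V_\lambda\otimes N(\kappa))^{U_\kappa}=\mathrm{Hom}_U(V_\lambda^\vee,\Gamma(\kappa)).$$
Evaluation at the lowest weight vector of $V_\lambda^\vee$ identifies this with the common kernel of the $\dot x_i^{(\lambda,\alpha_i)+1}$ in $\Gamma(\kappa)$. The multiplicity space of $N(\nu)$ is the part lying in $\mathcal H_{\nu-\bar\lambda}$. There (a) applies to every $i$.

## 6. Examples

**6.1.** Replace $G$ by $G\times G$, let $*$ interchange the factors, and take $\mu=0$. Then $\Sigma=\{\rho/2\}$, the module $N(\rho/2)$ is trivial, and $U^\tau$ is the maximal unipotent subgroup of one factor. The simple $\tau$-modules which give the basis are $L\circ L(0)\circ\tau L$, with $L$ simple for the first factor. So $\{s_b\}$ is the dual canonical basis, up to fourth roots of unity and a common scalar.

**6.2.** Take $\mu=0$ and $\kappa=\rho/2$. For $G=SL_n$ and $*=1$, every simple root of $\Phi_\kappa$ has height $2$. Hence $\dim N(\kappa)=1$, and 0.4(a) gives a basis of $\mathbf C[U^\tau]$ itself.

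For $G=SL_3$ and $*\ne1$, we have $\mathfrak k=\mathfrak{so}_3$, and $N(\kappa)$ is the spin module. The map $(\varepsilon_1,\varepsilon_2)$ identifies $B^\tau$ with $\mathbf N^2$. In this case 5.4(a) already determines each $s_b$ up to a scalar.

**6.3.** Let $G$ be of type $E_8$ and $\mu=0$. Then $\mathfrak k=\mathfrak{so}_{16}$, the module $N(\kappa)$ is $\mathbf C^{16}$, and $\dim U/U_\kappa=64$. The fixed points of Kashiwara's involution fall into $135$ classes $B^\tau(\kappa)$. Each class indexes a basis of the sections of a rank $16$ bundle. It also indexes a basis of an infinite dimensional simple $U_q(E_8)$-module with infinitesimal character $\rho/2$.

**6.4.** Let $G$ be of type $A_{2n-1}$, $D_n$ or $E_6$, with $*\ne1$. Let $\mu$ be the sum of the fundamental weights at the fixed nodes. Then $\Phi_\kappa=\bar\Phi$ and $\kappa=\rho_\kappa$. We obtain bases of $\mathbf C[U/U_\kappa]$ for the pairs $(A_{2n-1},C_n)$, $(D_n,B_{n-1})$ and $(E_6,F_4)$.

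**6.5.** Let $G=Sp_{2n}$ and $\mu=(n-1,\dots,1,0)$. Then $\Sigma$ consists of the two weights $(n-\frac12,\dots,\frac32,\pm\frac12)$. The modules in 0.3(a) are the two halves of the quantum oscillator representation.

## 7. Comparison with zones

**7.1.** In this section $U^+,B^-,x_i$ refer to the Langlands dual group. The map $\tau$ is formed with the involution $i\mapsto i^\dagger$, where $\alpha_{i^\dagger}=-w_0\alpha_{i^*}$.

Let $F$ be $\mathbf Q$ or $\mathbf Z[1/2]$, with the operations $\min$ and $+$. The monoid $U^+(F)=\bigsqcup_wU_w^+(F)$ of [L22, 1.9] carries the antiautomorphism $\tau$. Let $w$ be a twisted involution, and let $\mathbf i=(i_1,\dots,i_l)$ lie in the set $\mathcal J(w)$ of [L22, 2.4]. Put
$$k_{\mathbf i}(a_1,\dots,a_l)=x_{i_l^\dagger}(a_l)\cdots x_{i_1^\dagger}(a_1)\,x_{i_1}(a_1)\cdots x_{i_l}(a_l).$$

(a) *The map $k_{\mathbf i}$ is a bijection from $F^l$ onto the fixed point set $U_w^+(F)^\tau$.*

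We use induction on $l$. Let $i=i_l$, and let $w'$ be the twisted involution attached to $(i_1,\dots,i_{l-1})$. We must show that $\pi(u,a)=x_{i^\dagger}(a)ux_i(a)$ is a bijection $U_{w'}^+(F)^\tau\times F\to U_w^+(F)^\tau$.

If $w$ is longer than $w'$ by two, each element of $U^+_w(F)$ is uniquely of the form $x_{i^\dagger}(a)ux_i(a')$, and the assertion follows. So assume that $w=s_{i^\dagger}w'=w's_i$.

We first work over $\mathbf R_{>0}$. Define $z_u(t)$ by $x_{i^\dagger}(t)u=u'x_i(z_u(t))$, with $u,u'$ in the cell of $w'$. By [L22, 1.4], $z_u(t)$ is subtraction free in $t$ and the coordinates of $u$, and it vanishes at $t=0$.

Let $\mathcal C=B^-w'B^-$. For $d\ne0$, both $x_{i^\dagger}(d)\mathcal C$ and $\mathcal Cx_i(d)$ are disjoint from $\mathcal C$. So in the condition $x_{i^\dagger}(t)ux_i(-z)\in\mathcal C$, each of $t,z$ determines the other. This condition holds with $z=z_u(t)$ for almost all complex $t$. Hence $z_u$ has degree one:
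$$z_u(t)=t/(A(u)+A'(u)t).$$
Taking extreme coefficients in $t$ shows that $A$ is subtraction free, and that $A'$ is subtraction free or zero.

Applying $\tau$ to the condition gives $z_{\tau u}(-z_u(t))=-t$, whence $A(\tau u)A(u)=1$. If $x_{i^\dagger}(c)u_0=ux_i(a)$, then $z_{u_0}(c+t)=a+z_u(t)$. Differentiating at $t=0$ gives $A(u)A(u_0)=c^2/a^2$.

These subtraction free identities remain valid over $F$. There they read
$$z_u(t)=t-\min(A(u),A'(u)+t),\qquad A(\tau u)=-A(u),\qquad A(u)+A(u_0)=2(c-a),$$
where $A'=\infty$ is allowed. The set $Z=\{u\in U^+_{w'}(F);A(u)=0\}$ is $\tau$-stable and contains all fixed points.

The map $\pi$ is injective on $Z\times F$. Indeed, write $ux_i(a)=x_{i^\dagger}(c)u_0$. Then $\pi(u,a)=x_{i^\dagger}(\min(a,c))u_0$. This determines $u_0$, $\min(a,c)$ and $c-a=A(u_0)/2$, hence also $u$ and $a$.

Now let $g=x_{i^\dagger}(a)u_0$ be a fixed point. Then $g=\tau(u_0)x_i(a)$, so $z_{u_0}(a)=a$. This means that $\min(A(u_0),A'(u_0)+a)=0$. Put $c=a+A(u_0)/2\ge a$. Whether $A(u_0)$ is zero or positive, we get $z_{u_0}(c)=a$. So $x_{i^\dagger}(c)u_0=ux_i(a)$ for some $u\in Z$, and $\pi(u,a)=g$. Since also $\pi(\tau u,a)=\tau g=g$, injectivity gives $\tau u=u$. This finishes the induction.

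**7.2.** The maps $k_{\mathbf i}$ commute with the valuation on positive Puiseux series. By 7.1(a), the maps induced on zones by Lusztig's transition maps are therefore the tropical maps $k_{\mathbf i'}^{-1}k_{\mathbf i}$. So the set $U_w^{+\tau}(\mathbf Z[1/2])$ of [L22, 6.5] equals $U^+_w(\mathbf Z[1/2])^\tau$.

The Lusztig parametrizations identify the crystal $B(\infty)$ of $\mathfrak g$ with the points of $U^+_{w_0}(\mathbf Z)$ whose coordinates lie in $\mathbf N$; see [L90], [BZ01, Theorem 5.2]. By [BZ01, Proposition 3.3(iii)], $\sigma$ reverses both the reduced word and the coordinates, and applies $-w_0$ to the letters. So the two maps called $\tau$ agree. We arrive at the answer to the question in 0.1:

(a) *The points of $U^{+\tau}_{w_0}(\mathbf Z[1/2])$ whose coordinates in $U^+_{w_0}$ lie in $\mathbf N$ index the canonical basis of $\mathcal G$ for $\mu=0$. If $*=1$, this is a basis of $\bigoplus_{\kappa\in\Sigma}L_q(\kappa-\rho)$. If $G$ is simply laced, it specializes to a basis of $\bigoplus_{\kappa\in\Sigma}\Gamma(\kappa)$.*

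Denominators are needed even for these points. In type $A_2$ with $\dagger\ne1$, the point $x_1(a)x_2(b)x_1(b)x_2(a)$ has coordinates $(a,\min(a,b),2b-\min(a,b))$ for the word $(1,2,1)$. So the basis element $(0,0,1)$ corresponds to $(a,b)=(0,1/2)$.
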